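\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cl}{{\C\ell}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introkey}{Proposition \ref{prop:key}}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
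\newtheorem*{keyws}{Keywords}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Coarse indices of twisted operators\\ by a linear homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wulff's formula expresses the coarse index of a twisted Dirac operator as a composition product in $E$-theory. We prove it in its original generality from one commutator estimate and one linear homotopy of bounded operators. Bordism invariance, exterior products and Bott periodicity are not needed.
\end{abstract}

\begin{msc}
58J22, 19K56, 19K35.
\end{msc}
\begin{keyws}
Coarse index, twisted Dirac operator, $E$-theory, Roe algebra, normalizing function.
\end{keyws}

\section*{Introduction}

This note gives a short proof of the formula, due to Wulff \cite{Wulff}, that computes coarse indices of twisted Dirac operators.

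On a closed manifold, the index of a Dirac operator $D$ twisted by a bundle $E$ is the pairing of $[D]$ with $[E]$. The coarse counterpart reads as follows. Let $A$ and $B$ be graded unital $C^*$-algebras, let $M$ be complete, and let $\cA(M,B)$ be the $C^*$-algebra generated by the bounded smooth functions $M\to B\hot\widehat\K$ with bounded gradient. An $A$-linear Dirac operator $D$ has a class $\llbracket D;B\rrbracket\in E(\cA(M,B),C^*(M,A\hot B))$. A bundle $E$ has bounded variation if it is the image of a smooth even projection $P$ with bounded gradient, and then $P$ defines $\llbracket E\rrbracket\in K(\cA(M,B))$.

\begin{intromain}[{\cite[Theorem 4.14]{Wulff}}]
Let $D$ be the Dirac operator of a Dirac $A$-bundle over a complete Riemannian manifold $M$, and let $E\to M$ be a $B$-bundle of bounded variation with an arbitrary connection. Then
\[\ind(D_E)=\llbracket D;B\rrbracket\circ\llbracket E\rrbracket\in K(C^*(M,A\hot B))\,.\]
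\end{intromain}

The difficulty lies in the connection. For the one induced by $P$, the formula comes from a resolvent computation. Any other connection changes $D_E$ by a potential which may be unbounded, and the resolvents need not vary continuously in norm as this potential is switched on (Remark \ref{rem:unbounded}). In \cite{Wulff} the connection is changed by means of a bordism invariance theorem for the classes $\llbracket D;B\rrbracket$. That theorem rests on Bott periodicity and on classes for open subsets, with their behaviour under extension, restriction and exterior products \cite[4.7--4.13]{Wulff}. Engel and Wulff \cite{EngelWulff} recall the formula from there and extend it to relative indices. We know of no other proof in this generality.

Here the connection is never changed. We pass to bounded operators by an explicit normalizing function $\chi$ and compare the two sides directly.

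\begin{introkey}[abridged]
For every connection on $E$ and every $t\ge1$, the operator $P\chi(t^{-1}D)P-\chi(D_E)$ belongs to the Roe algebra.
\end{introkey}

The straight line from $\chi(D_E)$ to $P\chi(t^{-1}D)P$ is then a homotopy between the two sides of the formula. The only estimate is Lemma \ref{lem:estimate}, which yields both the proposition and the existence of $\llbracket D;B\rrbracket$. No result of \cite{Wulff} enters the proof of the theorem.

The tools are classical, and we claim only their combination. Lemma \ref{lem:estimate} is \cite[Proposition 10.3.7]{HigRoe} with an intertwining operator inserted, and the use of rescaling to obtain compactness is also modelled on \cite[Chapter 10]{HigRoe}. Joining compact perturbations by a straight line goes back to Kasparov \cite{Kasparov}, and the passage between odd operators and homomorphisms from $C_0(\R)$ underlies \cite{Trout}. Proposition \ref{prop:key} is a coarse analogue of the connection condition of Connes and Skandalis \cite{ConnesSkandalis}. Closely related are Seto's Kasparov module from the scalar version of $\cA(M,B)$ to the Roe algebra \cite{Seto}, and van den Dungen's stability theorem for $KK$-classes under locally bounded perturbations \cite{Dungen}.

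Sections \ref{sec:conv} and \ref{sec:dirac} fix the setting and prove the estimate, and Section \ref{sec:main} proves the theorem. Section \ref{sec:further} treats arbitrary bundles and recalls how the formulas modulo compact operators, including the one by module multiplication, follow. We do not reprove the bordism invariance theorem or the conformal rescaling formulas of \cite[Section 6]{Wulff}.

\tableofcontents

\section{Asymptotic morphisms and Roe algebras}\label{sec:conv}

Our conventions are those of \cite{Wulff}. Algebras, Hilbert modules, $*$-homomorphisms and commutators are $\Z_2$-graded, and $\hot$ is the maximal graded tensor product. We write $\cS$ for $C_0(\R)$ graded by parity, $\widehat\ell^2=\ell^2\oplus\ell^2$ for the standard graded Hilbert space, and $\widehat\K$ for its compact operators. For a $C^*$-algebra $Y$, put
\[\fA(Y)=C_b([1,\infty),Y)/C_0([1,\infty),Y)\,,\]
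and regard $Y$ as the subalgebra of constant functions.

We use the $E$-theory of \cite{GHT,HigGue}, in the form that allows non-separable algebras, and $K(Y)=E(\C,Y)$. Only two immediate consequences of its definition are needed.
\begin{itemize}
\item[(E1)] A $*$-homomorphism $\alpha\colon\cS\hot X\to\fA(Y)$ defines a class $\llbracket\alpha\rrbracket\in E(X,Y)$. The evaluations at $0$ and $1$ of a $*$-homomorphism $\cS\hot X\to\fA(C([0,1],Y))$ define the same class.
\item[(E2)] An even projection $P\in X$ has a class in $K(X)$, represented by $\phi\mapsto\phi(0)P$. Its composition product with $\llbracket\alpha\rrbracket$ is represented by $\phi\mapsto\alpha(\phi\hot P)$.
\end{itemize}

Throughout, $M$ is a complete Riemannian manifold without boundary. It may be disconnected, with distinct components at infinite distance, and bounded geometry is not assumed.

\begin{defn}
Let $C_0(M)$ act on a Hilbert module $H$. An adjointable operator $T$ is \emph{locally compact} if $Tu$ and $uT$ are compact for all $u\in C_0(M)$. It has \emph{propagation at most $r$} if $uTu'=0$ whenever the supports of $u$ and $u'$ are more than $r$ apart. The \emph{Roe algebra} $C^*(M,H)$ is the norm closure of the locally compact operators of finite propagation, and $C^*(M,A):=C^*(M,L^2(M)\hot A\hot\widehat\ell^2)$.
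\end{defn}

Local compactness can be tested on real $u\in C_c^\infty(M)$. If $T$ has finite propagation and $u\in C_c(M)$, then by completeness
\begin{equation}\label{eq:cutoff}
uT=uTu'\quad\text{and}\quad Tu=u'Tu\qquad\text{for some }u'\in C_c(M)\,.
\end{equation}
In particular, operators of finite propagation are multipliers of $C^*(M,H)$.

Our modules $H$ consist of $L^2$-sections of bundles of Hilbert $A$-modules. An even adjointable isometric embedding of the bundle into $M\times(A\hot\widehat\ell^2)$ induces an isometry $U$, and hence a $*$-homomorphism
\begin{equation}\label{eq:Ad}
\Ad_U\colon C^*(M,H)\to C^*(M,A)\,,\qquad T\mapsto UTU^*\,.
\end{equation}
Its $E$-theory class does not depend on the embedding, because after stabilization two choices $U_0,U_1$ are joined by the isometries $\xi\mapsto(\cos\theta\,U_0\xi,\sin\theta\,U_1\xi)$.

\section{Dirac operators and a normalizing function}\label{sec:dirac}

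An \emph{$A$-bundle} is a smooth bundle of finitely generated projective graded Hilbert $A$-modules. Connections are even, metric, and satisfy the Leibniz rule for $A$-valued functions. A \emph{Dirac $A$-bundle} is an $A$-bundle $S$ with a connection and a compatible graded Clifford action $\Cl(TM)\to\End_A(S)$. Its Dirac operator is $D=\sum_ie_i\nabla_{e_i}$, where $(e_i)$ is a local orthonormal frame. If $E$ is a $B$-bundle with connection, then $S\hot E$ with the tensor product connection is a Dirac $A\hot B$-bundle, whose operator is the \emph{twisted operator} $D_E$.

We quote the following foundational facts.

\begin{thm}\label{thm:standard}
Let $D$ be the operator of a Dirac $A$-bundle $S\to M$.
\begin{enumerate}
\item[(i)] The closure of $D|_{\Gamma_c^\infty(S)}$ in $L^2(S)$, again written $D$, is self-adjoint and regular.
\item[(ii)] $e^{irD}$ has propagation at most $|r|$.
\item[(iii)] $\phi(D)\in C^*(M,L^2(S))$ for all $\phi\in C_0(\R)$.\qed
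\end{enumerate}
\end{thm}

See \cite[Theorem 2.3, Proposition 3.4, Lemma 3.6]{HPS}, and also \cite[Theorem 1.14]{Ebert} for (i). In \cite{HPS} the statements are made for operators twisted by Hilbert module bundles, but the proofs apply unchanged to any Dirac $A$-bundle. These facts also underlie \cite{Wulff}: parts (i) and (iii) are needed for the next definition, and (ii) is how (iii) is proved.

\begin{defn}
The \emph{coarse index} $\ind(D)\in K(C^*(M,A))$ is the class of $\phi\mapsto\phi(D)$, composed with \eqref{eq:Ad}.
\end{defn}

We fix the function
\begin{equation}\label{eq:chi}
\chi(x)=\frac2\pi\int_0^1(1-r)\,\frac{\sin(rx)}r\,dr\,,\qquad\chi_t(x)=\chi(t^{-1}x)\quad(t\geq1)\,.
\end{equation}
Its derivative $\frac2\pi(1-\cos x)/x^2$ is nonnegative, has isolated zeros, and has integral $2$. So $\chi$ is an odd homeomorphism $\R\to(-1,1)$. Therefore $\chi_t-\chi_{t'}\in C_0(\R)$, the map $t\mapsto\chi_t$ is continuous in the supremum norm, and every $\phi\in\cS$ is uniquely of the form
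\[\phi=g_\phi\circ\chi\,,\qquad g_\phi\in C[-1,1]\,,\quad g_\phi(\pm1)=0\,.\]
The assignment $\phi\mapsto g_\phi$ is a $*$-homomorphism and preserves parity.

A self-adjoint regular operator may be substituted for $x$ in \eqref{eq:chi}, the integral converging on each vector of its domain. Thus Theorem \ref{thm:standard}(ii) shows that \emph{$\chi_t(D)$ has propagation at most $t^{-1}$} for every Dirac operator $D$.

\begin{lem}\label{lem:estimate}
Let $D_1,D_2$ be self-adjoint regular operators on Hilbert modules $H_1,H_2$. Suppose that an adjointable $T\colon H_1\to H_2$ maps a core of $D_1$ into $\dom D_2$, and that $R=D_2T-TD_1$ is bounded on this core. Then
\[\|\chi_t(D_2)T-T\chi_t(D_1)\|\le t^{-1}\|R\|\,.\]
\end{lem}
\begin{proof}
Since $D_2$ is closed, $T$ maps all of $\dom D_1$ into $\dom D_2$, and the formula for $R$ holds there. For $\xi\in\dom D_1$ we get
\[\frac d{dv}\,e^{i(r-v)D_2}\,Te^{ivD_1}\xi=-i\,e^{i(r-v)D_2}Re^{ivD_1}\xi\,.\]
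Integration over $v$ from $0$ to $r$ gives $\|e^{irD_2}T-Te^{irD_1}\|\le|r|\,\|R\|$. Hence $\|\sin(rt^{-1}D_2)T-T\sin(rt^{-1}D_1)\|\le rt^{-1}\|R\|$ for $r\geq0$. Now use \eqref{eq:chi}.
\end{proof}

\section{The index formula}\label{sec:main}

Put $\cH_B=B\hot\widehat\ell^2$, so that the compact operators on $\cH_B$ form $B\hot\widehat\K$.

\begin{defn}
Let $\cA^\infty(M,B)$ consist of the bounded smooth functions $f\colon M\to B\hot\widehat\K$ for which $\grad f=\sum_ie_i\hot\partial_{e_i}f$ is bounded, and let $\cA(M,B)$ be its uniform closure. A \emph{$B$-bundle of bounded variation} is the image $E\subseteq M\times\cH_B$ of an even projection $P\in\cA^\infty(M,B)$. The class of $P$ is written $\llbracket E\rrbracket\in K(\cA(M,B))$.
\end{defn}

Fix a Dirac $A$-bundle $S$ with operator $D$, and set
\[H=L^2(S)\hot\cH_B\,,\qquad J=C^*(M,H)\,.\]
The algebra $C_b(M,B\hot\widehat\K)$ acts on $H$ by pointwise multiplication.

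On the algebraic tensor product of $\Gamma_c^\infty(S)$ and $\cH_B$, the operator $D\hot1$ is symmetric and $(D\pm i)\hot1$ have dense range. Its closure is therefore self-adjoint and regular \cite[Theorem 2.2]{HPS}, with bounded functional calculus $h\mapsto h(D)\hot1$. We call it $D$ as well. By integration by parts, every compactly supported smooth section of $S\hot\cH_B$ lies in $\dom D^*=\dom D$, and $D$ acts on it as the Dirac operator twisted by the trivial connection $\partial$. We use these sections as a core.

\begin{lem}\label{lem:class}
Let $\phi\in\cS$.
\begin{enumerate}
\item[(a)] $\phi(D)f\in J$ for all $f\in C_b(M,B\hot\widehat\K)$.
\item[(b)] For $f\in\cA(M,B)$, the commutators $[\chi_t(D),f]$ and $[\phi(t^{-1}D),f]$ tend to $0$ in norm as $t\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Theorem \ref{thm:standard}(iii) it suffices to treat $T=(Q\hot1)f$, where $Q$ is a locally compact operator of finite propagation on $L^2(S)$. Then $T$ has finite propagation. For $u\in C_c(M)$ we have $fu\in C_0(M)\hot B\hot\widehat\K$, so $Tu$ is a limit of sums of compact operators $Qv\hot k$ with $v\in C_0(M)$ and $k\in B\hot\widehat\K$. By \eqref{eq:cutoff}, $uT=uTu'$ is compact too.

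(b) We may assume that $f\in\cA^\infty(M,B)$ is homogeneous, of degree $d$. Then $Df-(-1)^dfD=\grad f$ on the core. Since $\chi$ is odd, Lemma \ref{lem:estimate} with $D_2=D$, $D_1=(-1)^dD$ and $T=f$ gives $\|[\chi_t(D),f]\|\le t^{-1}\|\grad f\|_\infty$. So $f$ asymptotically commutes with every polynomial in $\chi_t(D)$, and by uniform approximation with $g_\phi(\chi_t(D))=\phi(t^{-1}D)$.
\end{proof}

By (b) and the universal property of the maximal tensor product,
\[\phi\hot f\mapsto\big(t\mapsto\phi(t^{-1}D)f\big)\]
defines a $*$-homomorphism $\cS\hot\cA(M,B)\to\fA(\B(H))$, where $\B(H)$ denotes the adjointable operators. By (a) it takes values in $\fA(J)$.

\begin{defn}[{\cite[Definition 4.6]{Wulff}}]
The class of this $*$-homomorphism, composed with \eqref{eq:Ad}, is $\llbracket D;B\rrbracket\in E(\cA(M,B),C^*(M,A\hot B))$.
\end{defn}

Now let $E$ be the image of a smooth even projection $P\colon M\to B\hot\widehat\K$, and let $\nabla^E$ be any connection on $E$. Write
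\[W\colon L^2(S\hot E)\to H\,,\qquad J_E=C^*(M,L^2(S\hot E))\]
for the inclusion and for the Roe algebra of its domain. The isometry $W$ commutes with $C_0(M)$ and satisfies $WW^*=P$. Hence $WJ_EW^*\subseteq J$ and $W^*JW\subseteq J_E$.

\begin{prop}\label{prop:key}
For all $t\geq1$ we have $W^*\chi_t(D)W-\chi(D_E)\in J_E$.
\end{prop}
\begin{proof}
Since $(\chi_t-\chi)(D_E)\in J_E$, it suffices to show that $J_E$ contains
\[Z_t=W^*\chi_t(D)W-\chi_t(D_E)\,.\]
This operator is self-adjoint and has finite propagation. So we only need that $Z_tu$ is compact for every real $u\in C_c^\infty(M)$.

The difference $\theta=\partial-\nabla^E$ is tensorial on sections of $E$, so $DW-WD_E=\sum_ie_i\hot\theta_{e_i}$ is a smooth bundle map. Consequently
\[D(Wu)-(Wu)D_E\qquad\text{and}\qquad D_Eu-uD_E\]
are smooth bundle maps of \emph{compact support}, and hence bounded. Lemma \ref{lem:estimate}, applied to $T=Wu$ and to $T=u$, shows that
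\[Z_tu=W^*\big(\chi_t(D)\,Wu-Wu\,\chi_t(D_E)\big)-\big(\chi_t(D_E)\,u-u\,\chi_t(D_E)\big)\]
tends to $0$ in norm as $t\to\infty$.

On the other hand, $\psi=\chi_t-\chi_{t'}$ lies in $C_0(\R)$. By Lemma \ref{lem:class}(a) and Theorem \ref{thm:standard}(iii),
\[Z_t-Z_{t'}=W^*\big(\psi(D)P\big)W-\psi(D_E)\in J_E\,.\]
Thus $Z_tu=\lim_{t'\to\infty}(Z_t-Z_{t'})u$ is a norm limit of compact operators.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ be the Dirac operator of a Dirac $A$-bundle over a complete Riemannian manifold $M$, and let $E\to M$ be a $B$-bundle of bounded variation with an arbitrary connection. Then
\[\ind(D_E)=\llbracket D;B\rrbracket\circ\llbracket E\rrbracket\in K(C^*(M,A\hot B))\,.\]
\end{thm}
\begin{proof}
For $s\in[0,1]$ and $t\geq1$ put
\[Y_{s,t}=(1-s)\,\chi(D_E)+s\,W^*\chi_t(D)W\,.\]
These are odd self-adjoint contractions of finite propagation, and they are norm continuous in $(s,t)$. They are multipliers of $J_E$, and by Proposition \ref{prop:key} they all agree with $\chi(D_E)$ modulo $J_E$. So for $\phi\in\cS$ the operator $g_\phi(Y_{s,t})$ agrees modulo $J_E$ with $g_\phi(\chi(D_E))=\phi(D_E)$, which lies in $J_E$. We obtain a graded $*$-homomorphism
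\[\cS\to\fA(C([0,1],J))\,,\qquad\phi\mapsto\Big(t\mapsto\big(s\mapsto Wg_\phi(Y_{s,t})W^*\big)\Big)\,.\]

At $s=0$ it is $\phi\mapsto W\phi(D_E)W^*$. After composition with \eqref{eq:Ad} this represents $\ind(D_E)$, because $UW$ is induced by a bundle embedding of $S\hot E$.

At $s=1$ we use that $[\chi_t(D),P]\to0$, by Lemma \ref{lem:class}(b). For every $n\geq0$ this gives
\[WY_{1,t}^nW^*-\chi_t(D)^nP=P\big(\chi_t(D)P\big)^n-\chi_t(D)^nP\longrightarrow0\qquad(t\to\infty)\,.\]
Approximating $g_\phi$ by polynomials, we get $Wg_\phi(Y_{1,t})W^*-\phi(t^{-1}D)P\to0$. So the evaluation at $s=1$ is $\phi\mapsto(t\mapsto\phi(t^{-1}D)P)$. After composition with \eqref{eq:Ad} it represents $\llbracket D;B\rrbracket\circ\llbracket E\rrbracket$, by (E2). The theorem follows from (E1).
\end{proof}

\begin{rem}\label{rem:unbounded}
It matters that the straight line is drawn after applying $\chi$. Twist the Dirac operator $D$ of $\R$ by the trivial line bundle with connection $d+isx\,dx$. The result is $D_s=e^{-isx^2/2}De^{isx^2/2}$, which is affine in $s$. For the translates $\xi_n=\xi(\,\cdot-n)$ of a unit vector, the Fourier transform shows that $\|(D_s+i)^{-1}\xi_n\|\to0$ if $s\neq0$, whereas this norm is a positive constant if $s=0$. So $s\mapsto(D_s+i)^{-1}$ is not norm continuous.
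\end{rem}

\section{Arbitrary bundles and indices modulo compact operators}\label{sec:further}

The bound on $\grad P$ was used only to identify the end $s=1$ of the homotopy as $t\to\infty$. Without it, the path $s\mapsto Y_{s,1}$ still proves the following.

\begin{cor}
Let $E$ be the image of any smooth even projection $P\colon M\to B\hot\widehat\K$, with any connection. Then $\ind(D_E)$ is represented by $\phi\mapsto g_\phi(W^*\chi(D)W)$.\qed
\end{cor}

Finally we recall how two further formulas of Wulff follow from Theorem \ref{thm:main}. The deduction is essentially his. We take from \cite[Sections 7 and 8]{Wulff} the constructions which give the formulas their meaning.

Let $K\subseteq M$ be compact and let $S$ be a Dirac $A$-bundle over $M\setminus K$ with operator $D$. Let $P\in\cA^\infty(M,B)$ be even and projection valued outside $K$, with image $E\to M\setminus K$. It has a class $\llbracket E\rrbracket_{/C_0}$ in the $K$-theory of $\cA(M,B)/C_0(M,B\hot\widehat\K)$. If $\grad P$ vanishes at infinity, it also has a class $\llbracket E\rrbracket_\cfrak$ in the $K$-theory of the stable Higson corona $\cfrak(M,B)$.

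One chooses a closed codimension zero submanifold $N$ of $M$, disjoint from $K$ and with precompact complement, and extends $D|_N$ to an operator $\tilde D$ on a complete double $\tilde M\supseteq N$. Let $V$ include the $L^2$-sections over $N$ into those over $\tilde M$. Since $\partial N$ is compact, $\pi(T)=[V^*TV]$ is a $*$-homomorphism from the Roe algebra of $\tilde M$ to $C^*_{/\K}(M,\,\cdot\,)$, the Roe algebra of $M$ modulo compact operators. In these terms:
\begin{itemize}
\item $\llbracket D;B\rrbracket_{/\K/C_0}$ is represented by $\phi\hot[f]\mapsto\pi(\phi(t^{-1}\tilde D)f)$, where the representative $f$ is chosen to vanish outside $N$;
\item $\ind_{/\K}(D)=\pi_*\ind(\tilde D)$, which is represented by $\phi\mapsto\pi(\phi(t^{-1}\tilde D))$;
\item if $M$ has bounded geometry, the module multiplication is induced by the $*$-homomorphism $[T]\hot[f]\mapsto[(T\hot1)f]$ on $C^*_{/\K}(M,A)\hot\cfrak(M,B)$.
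\end{itemize}

\begin{cor}[{\cite[Theorems 7.10 and 8.7]{Wulff}}]
In this situation,
\[\ind_{/\K}(D_E)=\llbracket D;B\rrbracket_{/\K/C_0}\circ\llbracket E\rrbracket_{/C_0}\,.\]
If $M$ has bounded geometry and $\grad P$ vanishes at infinity, then also
\[\ind_{/\K}(D_E)=\ind_{/\K}(D)\cdot\llbracket E\rrbracket_\cfrak\,.\]
\end{cor}
\begin{proof}
Fold the double by a smooth map $\tilde M\to M\setminus K$ which is the identity on $N$ and a local isometry outside a compact set. Pulling back $P$ and $\nabla^E$ extends $E|_N$ to a bundle of bounded variation on $\tilde M$, with projection $\tilde P$. Apply Theorem \ref{thm:main} on $\tilde M$, and then apply $\pi$. This shows that $\ind_{/\K}(D_E)$ is represented by
\[\phi\mapsto\pi\big(\phi(t^{-1}\tilde D)\tilde P\big)=\big[V^*\phi(t^{-1}\tilde D)V\,P\big]\,.\]
In the second situation, the right-hand expression represents the module product. For the first formula, let $\omega$ be a smooth cutoff which vanishes outside $N$ and equals $1$ on $N$ outside a compact set. By Lemma \ref{lem:class}(a), the left-hand expression does not change when $\tilde P$ is replaced by $\omega P$. It then represents the composition product, by (E2).
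\end{proof}

\end{document}
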